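\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Bn}{{\mathcal B}_n}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\Len}{{\mathcal L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spn}{\mathit{Sp}_{2n}{\mathbb C}}
\newcommand{\Son}{\mathit{So}_{2n+1}{\mathbb C}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAA}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[A short proof of the Pieri-type formula]{A short proof of the
Pieri-type formula for isotropic flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron and Sottile expressed the product of a Schubert class on a
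symplectic or odd orthogonal flag manifold with a maximal isotropic special
class as a sum over chains in the Bruhat order. We derive their formula from
Chevalley's formula and the action of divided differences on Schubert
classes. The symplectic case is an induction that multiplies by one Chern
root at a time. A second induction counts the chains, and gives both the odd
orthogonal case and the closed form of the multiplicities.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Chevalley's formula~\cite{Chevalley} expands the product of a Schubert class
on a flag manifold $G/B$ with a divisor class. A Pieri-type formula does the
same for a family of special classes of higher codimension. For the special
linear group, such a formula was stated by Lascoux and
Sch\"utzenberger~\cite{LS}, and Sottile~\cite{Sottile} proved a version in
terms of chains in the Bruhat order. Bergeron and Sottile~\cite{BS} found
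the analog for $\Spn$ and $\Son$, with special classes coming from the
Grassmannian of maximal isotropic subspaces. It extends the formula of Hiller
and Boe~\cite{HB} for that Grassmannian. Their proof compares projections of
intersections of Schubert varieties, decomposes these into products, and ends
with a reduction to the formula for the special linear group.

Algebraic approaches regard covers in the Bruhat order as operators on
cohomology~\cite{FK,Postnikov,BMSW}. In this way Kirillov and
Maeno~\cite{KM} obtained a Pieri formula in a noncommutative algebra of type
$B$, but they remark that it is not clear how to recover the formula
of~\cite{BS} from it. The closest work to ours is that of
Samuel~\cite{Samuel}. His Theorem~4.4 is an equivariant rule for every
maximal parabolic subgroup of $\Spn$, and it specializes to the rule
of~\cite{BS} by increasing chains. As outlined in his introduction, the
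proof factors the multiplication operator into an ordered product of edge
operators, and identifies this product by means of the left action of the
Weyl group. That action is only visible in equivariant cohomology. For the
odd orthogonal rule by peakless chains, and for the values of the
multiplicities, he refers to~\cite{BS}.

We also use an ordered product of edge operators. Our contribution is a
direct reason why it equals the Chern polynomial
$(1+zx_1)\cdots(1+zx_n)$. On a signed permutation whose entries decrease,
each edge operator either vanishes or is multiplication by a single Chern
root $x_k$. Divided differences sort the entries, as in Knutson's
descent-cycling~\cite{Knutson}, and they commute with the edge operators
because these are assembled from blocks of the Chevalley operator. So the
two products can be matched one factor at a time. The argument takes place
in ordinary cohomology, assumes no other Pieri formula, and involves no
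exchange relations to be checked case by case. The rest of the formula
follows by deleting the largest letter from a cycle. This device appears
in~\cite[Section~6]{BS}; we apply it in the entrywise order on signed
permutations, where it needs no structure theory of the $0$-Bruhat order.

\section{Statement of results}

Put $[n]=\{1,\ldots,n\}$, $\ol{a}=-a$, and
$\pm[n]=\{\ol{n},\ldots,\ol{1},1,\ldots,n\}$. The Weyl group $\Bn$ consists
of the permutations $w$ of $\pm[n]$ that commute with negation. We denote
$w$ by its list of \emph{entries} $w(1)\ldots w(n)$. Let $S(w)$ be the set
of entries and $s(w)$ the number of negative entries. The length $\ell(w)$
is the number of inversions of the list plus the sum of the absolute values
of its negative entries. For distinct $a,b\in\pm[n]$, let $t_{ab}$ be the
reflection exchanging $a$ with $b$ and $\ol{a}$ with $\ol{b}$. Thus
$t_{ab}=t_{\ol{a}\,\ol{b}}$, and $t_{\ol{b}b}$ is a single transposition.

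Let $\fB_w\in H^{2\ell(w)}(\Son/B)$ and $\fC_w\in H^{2\ell(w)}(\Spn/B)$ be
the Schubert classes. For $m\in[n]$, the special classes $p_m$ and $q_m$ are
the classes $\fB_w$ and $\fC_w$ for the permutation $w$ whose entries
increase and whose only negative entry is $\ol{m}$. For $m>n$ they are zero.

\begin{defn}[\cite{BS}]
The \emph{$0$-Bruhat order} $\leq_0$ has a cover $u\lessdot_0 w$ whenever
$\ell(w)=\ell(u)+1$ and $w=ut_{\ol{\imath}j}$ for some $i,j\in[n]$, possibly
equal. By Lemma~\ref{lem:covers} below, $wu^{-1}$ is then either
$t_{\ol{\beta}\beta}$ with $\beta>0$, or $t_{\alpha\beta}$ with
$0<\alpha<\beta$. The \emph{r\'eseau} is the directed multigraph on $\Bn$
with one edge $u\to w$ labeled $\beta$ in the first case, and two edges
labeled $\ol{\alpha}$ and $\beta$ in the second. Keeping only the edges with
positive labels gives the \emph{labeled $0$-Bruhat order}.
\end{defn}

A \emph{chain} $\gamma$ is a directed path in one of these graphs, and
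${\rm end}(\gamma)$ is its last vertex. If its labels are $a_1,\ldots,a_m$,
then it has a \emph{descent} where $a_i>a_{i+1}$, an \emph{ascent} where
$a_i<a_{i+1}$, and a \emph{peak} where $a_{i-1}<a_i>a_{i+1}$.

\begin{thmA}[Bergeron--Sottile {\cite[Theorem~A]{BS}}]
Let $u\in\Bn$ and $m>0$.
\begin{enumerate}
\item[I.] We have $\fB_u\cdot p_m=\sum\fB_{{\rm end}(\gamma)}$, summed over
the peakless chains $\gamma$ of length $m$ from $u$ in the labeled
$0$-Bruhat order.
\item[II.] We have $\fC_u\cdot q_m=\sum\fC_{{\rm end}(\gamma)}$, summed over
the chains $\gamma$ of length $m$ from $u$ in the r\'eseau that have
{\rm(a)} no descents. The same holds for those that have {\rm(b)} no
ascents.
\end{enumerate}
\end{thmA}

The multiplicities can be read from the cycles of $\zeta=wu^{-1}$ on
$\pm[n]$. A cycle $C$ is either \emph{symmetric}, meaning $C=\ol{C}$, or
belongs to a \emph{pair} $\{C,\ol{C}\}$. Disregarding fixed points, let
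$c_0(\zeta)$ count the symmetric cycles and $c_1(\zeta)$ the pairs. Set
\[
 \supp(\zeta)=\{a\in[n]\mid\zeta(a)\neq a\},\qquad
 r(\zeta)=\#\supp(\zeta)-c_1(\zeta).
\]

\begin{defn}
Write $u\trianglelefteq w$ if $u(i)\geq w(i)$ for all $i\in[n]$. We call
$(u,w)$ \emph{tight} if $u\trianglelefteq w$ and
$\ell(w)-\ell(u)=r(wu^{-1})$.
\end{defn}

\begin{thmAA}
Let $u\in\Bn$ and $m>0$. With $\zeta=wu^{-1}$,
\[
 \fB_u\cdot p_m=\sum 2^{c_0(\zeta)+c_1(\zeta)-1}\,\fB_w
 \qquad\text{and}\qquad
 \fC_u\cdot q_m=\sum 2^{c_1(\zeta)}\,\fC_w,
\]
summed over all $w$ such that $(u,w)$ is tight and $\ell(w)-\ell(u)=m$.
\end{thmAA}

This is Theorem~D of~\cite{BS}, which is phrased there in terms of minimal
permutations and their irreducible factors.

\begin{ex}
Take $u=3\,1\,\ol{2}$ and $m=2$. The table lists, by their labels, the
chains that occur in parts II(a) and I of Theorem~A.
\[
\renewcommand{\arraystretch}{1.3}
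\begin{array}{c|c|c|c}
 w & wu^{-1} & \text{no descents} & \text{no peaks}\\ \hline
 \ol{3}\,\ol{1}\,\ol{2} & (1\,\ol{1})(3\,\ol{3}) & (1,3) & (1,3),\ (3,1)\\
 2\,\ol{1}\,\ol{3} & (1\,\ol{1})(2\,3)(\ol{2}\,\ol{3})
      & (1,3),\ (\ol{2},1) & (1,3),\ (3,1)\\
 1\,\ol{3}\,\ol{2} & (3\,1\,\ol{3}\,\ol{1}) & (1,3) & (1,3)\\
 \ol{2}\,1\,\ol{3} & (3\,\ol{2}\,\ol{3}\,2) & (\ol{2},2) & (3,2)
\end{array}
\]
The values of $(c_0,c_1)$ are $(2,0)$, $(1,1)$, $(1,0)$, and $(1,0)$, so the
counts agree with Theorem~A$'$.
\end{ex}

Section~\ref{sec:covers} records some elementary properties of covers.
Section~\ref{sec:symplectic} proves Theorem~A~II, and
Section~\ref{sec:count} deduces Theorems~A~I and~A$'$. No result
of~\cite{BS} is used in these proofs. Section~\ref{sec:minimal} translates
Theorem~A$'$ into the language of minimal permutations.

\section{Covers in the $0$-Bruhat order}\label{sec:covers}

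We use the standard fact~\cite[Section~8.1]{BB} that, for $i<j$ in $\pm[n]$,
\begin{equation}\label{eq:length}
 \ell(ut_{ij})>\ell(u)\quad\Longleftrightarrow\quad u(i)<u(j).
\end{equation}
Suppose $b\in S(u)$, $a\notin S(u)$, and $a<b$. Then $t_{ab}u$ is obtained
from $u$ by lowering the entry $b$ to $a$ and the entry $\ol{a}$ to
$\ol{b}$. (These are the same entry if $a=\ol{b}$.) We call
$u\to t_{ab}u$ a \emph{move}. If $\ol{a}=u(i)$ and $b=u(j)$, then
$t_{ab}u=ut_{\ol{\imath}j}$. So by~\eqref{eq:length}, \emph{every move
increases length, and the covers are the moves that increase it by one}.

\begin{lem}\label{lem:covers}\mbox{}
\begin{enumerate}
\item[(1)] If $u\lessdot_0 w=t_{ab}u$ and $a\neq\ol{b}$, then $a$ and $b$
have the same sign. The labels of the edges from $u$ to any cover $w$ are
the elements of $S(u)\setminus S(w)$.
\item[(2)] Two successive covers whose reflections have disjoint supports
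may be performed in the opposite order. They remain covers, with the same
labels.
\item[(3)] If $u\leq_0w$, then $u\trianglelefteq w$, and every reflection in
a chain from $u$ to $w$ has support in $\supp(wu^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If the signs differ, then the move replaces two entries
$0<\alpha<\beta$ by $\ol{\beta}$ and $\ol{\alpha}$. It is not a cover, being
the composite of three moves
\[
 (\alpha,\beta)\to(\ol{\alpha},\beta)\to(\ol{\beta},\alpha)
 \to(\ol{\beta},\ol{\alpha}).
\]
Hence a cover lowers either one entry $\beta>0$ to $\ol{\beta}$, or two
entries $\beta,\ol{\alpha}$ to $\alpha,\ol{\beta}$, where $0<\alpha<\beta$.
The entries that disappear are the labels.

(2) The two moves alter different positions, so they can be made in either
order. Each increases the length, and the total increase is two.

(3) Entries never increase along a chain. In particular, an entry that is
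the same in $u$ and $w$ is never altered.
\end{proof}

By (1), the label of an edge is an entry of its source and not of its
target. Therefore \emph{consecutive edges have different labels}. A chain
without descents is thus strictly increasing, and one without ascents is
strictly decreasing.

\section{The symplectic formula}\label{sec:symplectic}

\subsection{Cohomology of the flag manifolds}
The integral cohomology rings have no torsion, so we work over
${\mathbb Q}$. Borel's presentation~\cite{Borel} is
\[
 H:=H^*(\Spn/B;{\mathbb Q})
 ={\mathbb Q}[x_1,\ldots,x_n]\big/
 \langle e_i(x_1^2,\ldots,x_n^2)\mid i\in[n]\rangle .
\]
Here $e_i$ is the elementary symmetric polynomial, and the $x_i$ are the
Chern roots of the dual of the tautological Lagrangian bundle, numbered so
that the simple roots are $2x_1,x_2-x_1,\ldots,x_n-x_{n-1}$. We need four
classical facts.

\begin{enumerate}
\item[(i)] The special classes are the Chern classes of this bundle:
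$q_m=e_m(x_1,\ldots,x_n)$; see~\cite{Pragacz}.
\item[(ii)] (Chevalley~\cite{Chevalley}) Keeping only the terms indexed by
permutations of length $\ell(u)+1$,
\[
 x_k\,\fC_u=\sum_{i\in[n]}\fC_{ut_{\ol{\imath}k}}
  +\sum_{0<i<k}\fC_{ut_{ik}}-\sum_{k<i\leq n}\fC_{ut_{ki}}.
\]
\item[(iii)] (\cite{BGG,Demazure}) For $0<i<n$, put $s_i=t_{i,i+1}$. The
divided difference $\partial_i=(x_{i+1}-x_i)^{-1}(1-s_i)$ acts on $H$ and
commutes with multiplication by any polynomial symmetric in $x_i,x_{i+1}$.
It sends $\fC_u$ to $\fC_{us_i}$ if $u(i)>u(i+1)$, and to $0$ otherwise.
\item[(iv)] (\cite{BH}) The map $\fC_w\mapsto2^{s(w)}\fB_w$ is a ring
isomorphism from $H$ to $H^*(\Son/B;{\mathbb Q})$.
\end{enumerate}

\subsection{Edge operators}
For an integer $b$, define a linear operator $J_b$ on $H$ by
\[
 J_b\,\fC_u=\sum\fC_w ,
\]
summed over the edges $u\to w$ of the r\'eseau with label $b$. By
Lemma~\ref{lem:covers}(1), $J_b\fC_u=0$ unless $b\in S(u)$, and the first
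sum in (ii) is $J_{u(k)}\fC_u$. The other two sums cancel when we add over
all $k$, and by~\eqref{eq:length} they are empty when the entries of $u$
decrease. Thus
\begin{align}
 q_1\,\fC_u&=\textstyle\sum_bJ_b\,\fC_u&&\text{for all }u,\label{eq:q1}\\
 x_k\,\fC_u&=J_{u(k)}\,\fC_u&&\text{if }u(1)>\cdots>u(n).\label{eq:xk}
\end{align}

\begin{lem}\label{lem:commute}
Each $J_b$ commutes with $\partial_1,\ldots,\partial_{n-1}$.
\end{lem}

\begin{proof}
Let $\pi_S$ be the projection of $H$, in the Schubert basis, onto the span
of the $\fC_u$ with $S(u)=S$. By (iii), $\partial_i$ commutes with every
$\pi_S$, as $S(us_i)=S(u)$. It also commutes with multiplication by $q_1$.
All covers $u\lessdot_0w$ with $S(u)=S$ and $S(w)=S'$ have the same set of
labels, namely $S\setminus S'$. Hence~\eqref{eq:q1} gives
\[
 J_b=\sum_{S,S'\,:\ b\in S\setminus S'}
 \frac{1}{\#(S\setminus S')}\;\pi_{S'}\,q_1\,\pi_S. \qedhere
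\]
\end{proof}

Let $z$ be an indeterminate. For $-n\leq b\leq n+1$, set
\[
 R_b=(1+zJ_n)(1+zJ_{n-1})\cdots(1+zJ_b),
\]
with $R_{n+1}=1$. Then $R_b\fC_u$ is the generating function for the
increasing chains from $u$ whose labels are at least $b$.

\begin{prop}\label{prop:main}
Suppose that $u(i)\geq b$ for $0<i\leq k$ and $u(i)<b$ for $k<i\leq n$. Then
\[
 R_b\,\fC_u=(1+zx_1)\cdots(1+zx_k)\,\fC_u .
\]
\end{prop}

\begin{proof}
We use downward induction on $b$. If $b=n+1$, then $k=0$ and both sides are
$\fC_u$. Let $b\leq n$.

Suppose $u(i)<u(i+1)$ for some $0<i<n$. Then $i\neq k$, so the longer
permutation $us_i$ satisfies the same hypothesis as $u$, and $\partial_i$
commutes with $(1+zx_1)\cdots(1+zx_k)$. It also commutes with $R_b$, by
Lemma~\ref{lem:commute}. Applying $\partial_i$ to the identity for $us_i$
therefore gives the identity for $u$. So we may assume
$u(1)>\cdots>u(n)$.

If $b\notin S(u)$, then $R_b\fC_u=R_{b+1}\fC_u$ and induction applies.
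Otherwise $b=u(k)$. We claim that every $w$ occurring in $(1+zJ_b)\fC_u$
has its entries greater than $b$ exactly in the positions $1,\ldots,k-1$.
This is clear for $w=u$, so let $w=t_{ab}u$ with $a<b$. Entries do not
increase, so $w(i)\leq b$ for $i\geq k$. An entry greater than $b$ is
altered only if it is $\ol{a}$, and then it becomes $\ol{b}$. In that case
$a+b<0$, so $a$ and $b$ are both negative by Lemma~\ref{lem:covers}(1), and
$\ol{b}>b$. This proves the claim.

By induction and then~\eqref{eq:xk},
\begin{align*}
 R_b\,\fC_u=R_{b+1}(1+zJ_b)\,\fC_u
 &=(1+zx_1)\cdots(1+zx_{k-1})\,(1+zJ_b)\,\fC_u\\
 &=(1+zx_1)\cdots(1+zx_{k-1})\,(1+zx_k)\,\fC_u. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~A~II]
Let $Q(z)=\prod_i(1+zx_i)=1+\sum_{m>0}q_mz^m$. For $b=-n$ and $k=n$, the
hypothesis of Proposition~\ref{prop:main} holds for every $u$. Hence, as
operators on $H[z]$,
\[
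 Q(z)=(1+zJ_n)\cdots(1+zJ_{-n}).
\]
The coefficient of $z^m$ is statement (a). Next,
$Q(z)Q(-z)=\prod_i(1-z^2x_i^2)=1$, and $J_b^2=0$ because consecutive labels
differ. So
\[
 Q(z)=Q(-z)^{-1}=(1+zJ_{-n})\cdots(1+zJ_n),
\]
which is statement (b).
\end{proof}

\section{Counting chains}\label{sec:count}

\subsection{Deleting the largest letter}
Suppose $u\trianglelefteq w$ and $u\neq w$. Throughout this section we put
$\zeta=wu^{-1}$ and
\[
 b=\max\supp(\zeta),\quad a=\zeta^{-1}(b),\quad c=\zeta(b),\quad
 u'=t_{ab}u,\quad w'=t_{cb}w .
\]
Note that $\ol{b}\leq a,c<b$, and that $a=\ol{b}$ if and only if $c=\ol{b}$.

\begin{lem}\label{lem:delete}\mbox{}
\begin{enumerate}
\item[(1)] Both $u\to u'$ and $w'\to w$ are moves. We have
$u'\trianglelefteq w$ if and only if $a\geq c$, and $u\trianglelefteq w'$
if and only if $a\leq c$.
\item[(2)] The permutations $w(u')^{-1}$ and $w'u^{-1}$ are both equal to
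the permutation $\zeta'$ obtained by deleting $b$ and $\ol{b}$ from the
cycles of $\zeta$.
\item[(3)] In passing from $\zeta$ to $\zeta'$, the number $c_0$ drops by
one if $a=c=\ol{b}$, and $c_1$ drops by one if $a=c\neq\ol{b}$. These
numbers are otherwise unchanged, and $r(\zeta')=r(\zeta)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
No entry of $u$ is raised by $\zeta$, whereas $\zeta(\ol{b})>\ol{b}$ and
$\zeta(a)>a$. So $b$ and $\ol{a}$ are entries of $u$. In their positions,
which coincide if $a=\ol{b}$, the four permutations read
\[
 u:(b,\ol{a}),\qquad u':(a,\ol{b}),\qquad
 w':(b,\ol{c}),\qquad w:(c,\ol{b}).
\]
Elsewhere $u'$ agrees with $u$, and $w'$ with $w$. This proves (1) and (2).
The cycle through $b$ becomes trivial exactly when it is a transposition,
that is, when $a=c$. The support loses two elements if $a=c\neq\ol{b}$, and
one otherwise. This proves (3).
\end{proof}

\begin{cor}\label{cor:tight}
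If $u\trianglelefteq w$, then $\ell(w)-\ell(u)\geq r(\zeta)$. If also
$u\neq w$, then
\begin{align*}
 u\lessdot_0u'\text{ and }(u',w)\text{ is tight}
   &\iff (u,w)\text{ is tight and }a\geq c,\\
 w'\lessdot_0w\text{ and }(u,w')\text{ is tight}
   &\iff (u,w)\text{ is tight and }a\leq c.
\end{align*}
\end{cor}

\begin{proof}
Use induction on $\#\supp(\zeta)$, the case $u=w$ being trivial. If
$a\geq c$, then $u'\trianglelefteq w$ and
\[
 \ell(w)-\ell(u)=\bigl(\ell(u')-\ell(u)\bigr)+\bigl(\ell(w)-\ell(u')\bigr)
 \geq1+r(\zeta')=r(\zeta),
\]
with equality exactly when $u\lessdot_0u'$ and $(u',w)$ is tight. If $a<c$,
then $(u',w)$ is not tight, by Lemma~\ref{lem:delete}(1). The same argument
applies to $w'$ with the roles of $a$ and $c$ exchanged.
\end{proof}

\subsection{Increasing chains and peakless chains}
Let $I(u,w)$ count the increasing chains from $u$ to $w$ in the r\'eseau.
Let $V(u,w)$ count the chains from $u$ to $w$ in the labeled $0$-Bruhat
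order with one marked vertex, such that the labels decrease before the mark
and increase after it. As consecutive labels differ, a chain of positive
length admits a mark exactly when it is peakless. The mark is then either
end of the edge with the least label. So for $u\neq w$, \emph{the number of
peakless chains from $u$ to $w$ is $V(u,w)/2$}.

\begin{thm}\label{thm:count}
If $(u,w)$ is tight, then
\[
 I(u,w)=2^{c_1(\zeta)},\qquad V(u,w)=2^{c_0(\zeta)+c_1(\zeta)},\qquad
 s(w)-s(u)=c_0(\zeta).
\]
Otherwise $I(u,w)=V(u,w)=0$.
\end{thm}

\begin{proof}
The case $u=w$ is trivial, and by Lemma~\ref{lem:covers}(3) we may assume
$u\trianglelefteq w$. Write $[P]$ for $1$ or $0$ according as the statement
$P$ is true or false. We show that
\begin{align}
 V(u,w)&=[u\lessdot_0u']\,V(u',w)+[w'\lessdot_0w]\,V(u,w'),\label{eq:V}\\
 I(u,w)&=[u\lessdot_0u',\ a\neq\ol{b}]\,I(u',w)
         +[w'\lessdot_0w]\,I(u,w').\label{eq:I}
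\end{align}

By Lemma~\ref{lem:covers}(3), the reflections in a chain from $u$ to $w$
have support in $[b]$, and those in a chain from $u'$ to $w$, or from $u$ to
$w'$, have support in $[b-1]$. In a chain from $u$ to $w$, some step removes
the entry $b$ and creates the entry $\ol{b}$, which cannot be lowered again.
So exactly one step has $b$ in its support; call it the \emph{top step}. If
the top step comes first, it ends at $u'$, because it puts $\ol{b}$ in its
final position. If it comes last, it starts at $w'$, because $b$ is then
still in its initial position.

In the labeled $0$-Bruhat order the top step has the largest label, $b$. In
a marked chain it is therefore first if it precedes the mark, and last if it
follows the mark. Removing it leaves an arbitrary marked chain from $u'$ to
$w$, or from $u$ to $w'$. This proves~\eqref{eq:V}.

In an increasing chain in the r\'eseau, a top step labeled $b$ comes last.
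Such chains give the second term of~\eqref{eq:I}. Otherwise the top step has
reflection $t_{\alpha b}$ and label $\ol{\alpha}$, with $0<\alpha<b$. The
earlier steps have labels less than $\ol{\alpha}$, so their supports lie
strictly between $\alpha$ and $b$. By Lemma~\ref{lem:covers}(2) we may slide
the top step to the front. Then $\alpha=a$ and $u\lessdot_0u'$, and the
other steps form an increasing chain from $u'$ to $w$.

Conversely, suppose $u\lessdot_0u'$ and $a\neq\ol{b}$, so that $0<a<b$, and
take an increasing chain from $u'$ to $w$. Its steps with labels less than
$\ol{a}$ have supports strictly between $a$ and $b$. Slide the step $t_{ab}$
past them and label it $\ol{a}$. The next label, if there is one, differs
from $\ol{a}$ and so exceeds it. The resulting chain is increasing. These
two constructions are mutually inverse, which proves~\eqref{eq:I}.

Now use induction on $\#\supp(\zeta)$ and Corollary~\ref{cor:tight}. If
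$(u,w)$ is not tight, all terms on the right of~\eqref{eq:V}
and~\eqref{eq:I} vanish. Suppose it is tight. If $a\neq c$, exactly one term
of each recursion is non-zero. If $a=c=\ol{b}$, both terms of~\eqref{eq:V}
and one term of~\eqref{eq:I} are non-zero. If $a=c\neq\ol{b}$, all four are.
Each non-zero term equals $2^{c_0(\zeta')+c_1(\zeta')}$ in~\eqref{eq:V} and
$2^{c_1(\zeta')}$ in~\eqref{eq:I}, so Lemma~\ref{lem:delete}(3) gives the
formulas for $V$ and $I$. Finally, the cover $u\lessdot_0u'$ or
$w'\lessdot_0w$ supplied by Corollary~\ref{cor:tight} raises $s$ by one if
$a=c=\ol{b}$, and preserves it otherwise. This gives the formula for
$s(w)-s(u)$.
\end{proof}

\subsection{The odd orthogonal formula}

\begin{proof}[Proof of Theorems~A~I and~A$'$]
Let $\ell(w)-\ell(u)=m>0$. By Theorem~A~II(a), the coefficient of $\fC_w$ in
$\fC_u\cdot q_m$ is $I(u,w)$. The isomorphism (iv) sends $q_m$ to $2p_m$, so
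the coefficient of $\fB_w$ in $\fB_u\cdot p_m$ is
\[
 2^{s(w)-s(u)-1}I(u,w)=V(u,w)/2,
\]
by Theorem~\ref{thm:count}. This is the number of peakless chains from $u$
to $w$, which proves Theorem~A~I. The values of $I$ and $V$ in
Theorem~\ref{thm:count} give Theorem~A$'$.
\end{proof}

\section{Minimal permutations}\label{sec:minimal}

We recall the terms in which Theorem~D of~\cite{BS} is stated. For
$\eta\in\Bn$, one sets $\Len(\eta)=\ell(\eta v)-\ell(v)$ for any $v$ with
$v\leq_0\eta v$. (That this is well defined is shown in~\cite{BS}. It is
needed only to give meaning to their statement, and was not used above.) A
permutation $\eta\neq e$ is \emph{irreducible} if it is not a product of two
non-identity permutations with disjoint supports on which $\Len$ is
additive. Put $\delta(\eta)=1$ if $\eta$ preserves signs, and
$\delta(\eta)=0$ otherwise. A permutation is \emph{minimal} if each of its
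irreducible factors $\eta$ has $\Len(\eta)=\#\supp(\eta)-\delta(\eta)$.

Their theorem says that the terms of the two products are indexed by the
$w\geq_0u$ with $\ell(w)-\ell(u)=m$ and $wu^{-1}$ minimal. The coefficients
are $2^{f-1}$ for $\Son$ and $2^{f_1}$ for $\Spn$, where $wu^{-1}$ has $f$
irreducible factors, of which $f_1$ have $\delta=1$. Since a tight pair
satisfies $u\leq_0w$ by Theorem~\ref{thm:count}, the following identifies
this statement with Theorem~A$'$.

\begin{prop}
Let $u\leq_0w$ and $\zeta=wu^{-1}$. Then $\zeta$ is minimal if and only if
$(u,w)$ is tight. In that case $\zeta$ has $c_0(\zeta)$ irreducible factors
with $\delta=0$, and $c_1(\zeta)$ with $\delta=1$.
\end{prop}

\begin{proof}
Let $\eta$ be irreducible, and choose a chain from some $v$ to $\eta v$.
Form a multigraph on $\supp(\eta)$, with an edge $\{\alpha,\beta\}$ for each
step $t_{\alpha\beta}$ with $0<\alpha<\beta$, and a loop at $\beta$ for each
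step $t_{\ol{\beta}\beta}$. It is connected, since otherwise
Lemma~\ref{lem:covers}(2) would let us perform the steps of one component
first, and so factor $\eta$. The number of loops is $s(\eta v)-s(v)$, and
the other steps preserve signs. So there is a loop exactly when
$\delta(\eta)=0$. Counting edges, and noting that
$c_1(\eta)\geq\delta(\eta)$, we get
\[
 \Len(\eta)\ \geq\ \#\supp(\eta)-\delta(\eta)\ \geq\ r(\eta).
\]
If the first inequality is an equality, the multigraph is a tree with
$1-\delta(\eta)$ loops added. The transpositions along the edges of a tree
multiply, in any order, to a single cycle, so $\eta$ permutes the absolute
values in its support cyclically. Thus $\eta$ is one pair of cycles if there
is no loop, and one symmetric cycle if there is one. Then
$c_1(\eta)=\delta(\eta)$ and $c_0(\eta)=1-\delta(\eta)$, and the second
inequality is an equality too.

Hence $\Len(\eta)=\#\supp(\eta)-\delta(\eta)$ if and only if
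$\Len(\eta)=r(\eta)$. The proposition follows, because $\Len$, $r$, $c_0$,
and $c_1$ are all additive over the irreducible factors of $\zeta$.
\end{proof}

\end{document}
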